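# The mean Euler characteristic of stationary random sets without positive reach: the sharp smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rataj expressed the mean Euler characteristic of a stationary random set of locally positive reach in a window through flag measures, and applied this to random fields with $C^{1,1}$ paths. We prove a flag-measure formula with continuous kernels, valid for every window of positive reach, for random sets that need not have positive reach. It covers excursion sets of non-Gaussian $C^{1,\beta}$ fields with $\beta>\frac{d-1}{d+1}$, and this threshold is sharp. For Gaussian fields we obtain a closed formula under a spectral summability condition. For isotropic Gaussian $C^1$ fields, this condition is necessary and sufficient for the expected number of components to be finite.

## 1. Introduction

Throughout, $d\ge2$. A *window* is a nonempty compact set $W\subset\mathbb R^d$ of positive reach. We write $\operatorname{Nor}(W,x)$ for its normal cones, $\operatorname{nor}W$ for its unit normal bundle, $C_j(W)$ for its total curvatures and $\Omega_j(W,\cdot)$ for its flag measures (see §2). Put
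$$\|W\|=\mathcal L^d(W)+\mathcal H^{d-1}(\operatorname{nor}W).$$
The Betti numbers are $b_i$, their sum is $b$, and $Jf=(f,\nabla f)$. The closed ball of radius $r$ about $0$ is $B_r$.

### Known results

Let $Z$ be a stationary random closed set of locally positive reach with finite curvature densities. Rataj [Ra, Theorem 1], using [HRW], writes $\mathbb E\chi(Z\cap W)$ through integrals of singular kernels against the flag measures of $Z$ and $W$. He assumes that the kernels are integrable. He also assumes that $Z$ and $W$ almost surely do not *touch*, that is, have opposite unit normals at a common point. He verifies both assumptions for Gaussian fields with $C^{1,1}$ paths, and gives a closed formula when $W$ is a zonotope or the field is isotropic.

The Gaussian kinematic formula of Adler and Taylor [AT] treats $C^2$ fields on stratified manifolds. Fu [Fu] proves its spherical special case for sets of positive reach. Lachièze-Rey [LR] treats planar, possibly non-Gaussian, $C^{1,1}$ fields. He remarks that his bound on the number of components has a Hölder analogue, but that his formula for $\chi$ does not extend to that case. Nazarov and Sodin [NS] count nodal components of stationary Gaussian fields under a finite fourth spectral moment.

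To my knowledge, all existing formulas for the mean Euler characteristic of excursion sets of differentiable fields in dimension $d\ge2$ require at least $C^{1,1}$ paths. For a stationary Gaussian field this forces a finite fourth spectral moment, although the answer involves only second moments.

### New results

Call $f\in C^1(\mathbb R^d)$ *transversal to $W$* if no $x\in W$ satisfies both $f(x)=0$ and $\nabla f(x)\in\operatorname{Nor}(W,x)$. This means that $f$ has no singular zero in $W$ and that $\{f\ge0\}$ does not touch $W$.

**Theorem A.** Let $0<\beta\le1$. Let $\xi$ be a stationary random field such that $M=\|\xi\|_{C^{1,\beta}(B_1)}$ has moments of all orders, and put $Z=\{\xi\ge0\}$. Suppose that for some $C,\delta>0$, all $t\in(0,1)$ and all unit vectors $v$,
$$\mathbb P\big(|\xi(0)|\le t^{1+\beta},\ |\nabla\xi(0)|\le t^\beta\big)\le Ct^{d+\delta},\tag{H1}$$
$$\mathbb P\big(|\xi(0)|\le t^{1+\beta},\ \operatorname{dist}(\nabla\xi(0),\mathbb R_+v)\le t^\beta\big)\le Ct^{d-1+\delta}.\tag{H2}$$
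Then there are constants $C',\bar\chi$ and continuous functions $g_j$ on the flag spaces, depending only on the law of $\xi$, with the following property. For **every** window $W$, the field $\xi$ is a.s. transversal to $W$, we have $\mathbb E\,b(Z\cap W)\le C'\|W\|$, and
$$\mathbb E\chi(Z\cap W)=\bar\chi\,\mathcal L^d(W)+\mathbb P(0\in Z)\,\chi(W)+\sum_{j=1}^{d-1}\int g_j\,d\Omega_j(W,\cdot).\tag{1}$$
The theorem applies in particular in the following two cases.

**(a)** $M$ has all moments, $J\xi(0)$ has a bounded density, and $\beta>\frac{d-1}{d+1}$.

**(b)** $Z$ is a stationary, uniformly $C^{1,\beta}$ random closed set whose outer normal $\mathbf n$ satisfies
$$\sup_v\mathbb E\,\mathcal H^{d-1}\{y\in\partial Z\cap[0,1]^d:|\mathbf n(y)-v|\le t\}\le Ct^\gamma\qquad(0<t<1)$$
for some $\gamma\ge0$ with $\beta(1+\gamma)>d-2$.

Here *uniformly $C^{1,\beta}$* means the following. For deterministic $r,L>0$ and each $y\in\partial Z$, the set $Z$ agrees in $y+B_r$ with the subgraph, over the tangent plane, of a function whose gradient has $\beta$-Hölder constant at most $L$. The kernels $g_j$ are constructed in the proof as uniformly convergent series.

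Now let $\xi$ be a continuous centred stationary Gaussian field with spectral measure $\mu$, whose support spans $\mathbb R^d$. Put $Z_\alpha=\{\xi\ge\alpha\}$ and
$$s=\frac{2d}{d+1},\qquad a_0^2=\mu(B_1),\qquad a_n^2=\mu\{2^{n-1}<|\lambda|\le2^n\}\quad(n\ge1).$$
Our condition is
$$\sum_{n\ge0}(2^{sn}a_n)^{d+1}<\infty.\tag{S}$$
It holds whenever $\mu$ has a finite moment of order $4d/(d+1)$, which is less than $4$.

**Theorem B.** Assume (S). Then $\xi$ has $C^1$ paths. Let $\sigma^2=\operatorname{Var}\xi(0)$ and $\Lambda=\operatorname{Cov}\nabla\xi(0)$. For every $\alpha\in\mathbb R$ and every window $W$, the field $\xi-\alpha$ is a.s. transversal to $W$, we have $\mathbb E\,b(Z_\alpha\cap W)<\infty$, and
$$\mathbb E\chi(Z_\alpha\cap W)=\sum_{j=0}^d(2\pi)^{-j/2}\,C_j(\sigma^{-1}\Lambda^{1/2}W)\int_{\alpha/\sigma}^\infty \mathrm{He}_j(a)\varphi(a)\,da.\tag{2}$$
Here $\varphi$ is the standard normal density and $\mathrm{He}_j$ is the monic Hermite polynomial.

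**Theorem C.** Let $\alpha\in\mathbb R$, and let $W$ have nonempty interior.

1. If $\xi$ is isotropic with $C^1$ paths and (S) fails, then the expected number of components of $Z_\alpha\cap W$ is infinite.
2. Let $\xi$ be the Matérn field, $\mu(d\lambda)=(1+|\lambda|^2)^{-\nu-d/2}d\lambda$, with $1<\nu<s$. Then $Z_\alpha\cap W$ has infinitely many components with positive probability.

For Matérn fields the earlier formulas require $\nu>2$. Theorem B covers $\nu>2d/(d+1)$, which includes the planar Matérn-$3/2$ field. Matérn paths are $C^{1,\beta}$ when $1+\beta<\nu$, so Theorem C shows that the threshold in Theorem A(a) cannot be lowered. At $\nu=s$ the expected number of components is infinite; we make no claim about integrability of $\chi$ there.

Theorem A does not include every set of positive reach. For that class we show that the non-touching hypothesis follows from integrability conditions of Rataj's type. Let $\Sigma_W$ be the image of $\mathcal H^{d-1}|_{\operatorname{nor}W}$ under $(x,v)\mapsto v$. Let $\Sigma_Z$ be the expectation of the same image for the part of $\operatorname{nor}Z$ above $[0,1]^d$.

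**Theorem D.** Let $Z$ be stationary of locally positive reach, with $\Sigma_Z$ finite. If
$$\liminf_{t\to0}t^{3-d}(\Sigma_Z\otimes\Sigma_W)\{|u+v|\le t\}=0,\tag{3}$$
then $Z$ and $W$ a.s. do not touch. Consequently, the formula of [Ra, Theorem 1] holds with no further hypothesis if $\Sigma_Z$ has a bounded density, or if $d\ge4$ and $\iint\sin^{3-d}\angle(u,v)\,d\Sigma_Z\,d\Sigma_W<\infty$.

### Method

We approximate the field at dyadic scales and count the changes of topology between consecutive scales. Counting singular zeros along an interpolation is a known device for smooth fields; see for example [Se]. Integration over scales has deterministic precedents for the Brouwer degree [Ol] and the Hessian determinant [BJ]. The exponents in (S) are those of [BJ] in dimension $d+1$.

## 2. Preliminaries

### Sets of positive reach

We use the following facts from [Fe] and [RZ, Ch. 4].

The metric projection $\pi$ onto $W$ is Lipschitz near $W$. The set $\{(x,p):x\in W,\ p\in\operatorname{Nor}(W,x)\}$ is closed. The bundle $\operatorname{nor}W$ is a compact Lipschitz $(d-1)$-manifold. Hence, for small $t$, each $t$-ball centred on it carries measure at least $ct^{d-1}$, and $O(t^{1-d})$ such balls cover it.

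Federer's inequality states that $\langle v,x'-x\rangle\le C|x'-x|^2$ for $(x,v)\in\operatorname{nor}W$ and $x'\in W$. Applied twice, it gives
$$|\langle v,x'-x\rangle|\le Ct^2\quad\text{if }(x,v),(x',v')\in\operatorname{nor}W\text{ are within distance }t.\tag{4}$$

At almost every $(x,v)\in\operatorname{nor}W$ there are principal curvatures $\tan\theta_i$, with $\theta_i\in(-\pi/2,\pi/2]$, and orthonormal principal directions $e_i\perp v$. For $I\subset\{1,\dots,d-1\}$ put
$$K_I=\prod_{i\in I}\sin\theta_i\prod_{i\notin I}\cos\theta_i,\qquad E_I=\operatorname{span}\{e_i:i\in I\}.$$
For $j<d$ and $k=d-1-j$, the flag measure is defined by
$$\int g\,d\Omega_j(W,\cdot)=\frac{\binom{d-1}{j}}{|S^k|}\int_{\operatorname{nor}W}\sum_{|I|=k}K_I\int_{G(v^\perp,k)}g(v,U)\langle U,E_I\rangle^2\,dU\,d\mathcal H^{d-1}.\tag{5}$$
Here $dU$ is the invariant probability measure, and $\langle U,E\rangle$ is the scalar product of unit $k$-vectors. Further,
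$$C_j(W)=|S^k|^{-1}\int_{\operatorname{nor}W}\sum_{|I|=k}K_I\,d\mathcal H^{d-1},\qquad C_d(W)=\mathcal L^d(W).$$
The Gauss map $(x,v)\mapsto v$ has signed Jacobian $K_{\{1,\dots,d-1\}}$ and degree $\chi(W)$.

For a symmetric matrix $H$, let $H[E]$ be the determinant of its quadratic form restricted to the subspace $E$, with $H[\{0\}]=1$.

### Three standard tools

**Isotopy lemma.** Let $G_t(y)$ be $C^1$ in $(t,y)$ for $0\le t\le1$, with $\{G\ge0\}$ compact and $JG_t$ nowhere zero. Then the sets $\{G_t\ge0\}$ are isotopic. If they are nested, the inclusions are homotopy equivalences.

**Bulinskaya's lemma** (see [Ra, Lemma 13]). A locally Lipschitz random map from a $d$-dimensional Lipschitz manifold to $\mathbb R^{d+1}$ whose values have uniformly bounded densities a.s. has no zero.

**Kac–Rice formula** ([AW, Theorems 6.2, 6.4 and Proposition 6.5]; see also [AAL]). Let $\Theta$ be a smooth Gaussian map from an open subset of $\mathbb R^m$ to $\mathbb R^m$, with nondegenerate values. Then its zeros are a.s. nondegenerate, and their expected number is
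$$\int\mathbb E\big[\,|\det\Theta'(z)|\ \big|\ \Theta(z)=0\big]\,p_{\Theta(z)}(0)\,dz.$$
If this is finite, deleting the absolute value gives the expected sum of $\operatorname{sgn}\det\Theta'$ over the zeros.

### Replacing the window by a potential

A *potential* is a function $V$ on $\mathbb R^d$ with globally Lipschitz gradient and $V(y)\ge c|y|^2-C$ for some $c>0$.

Given $W$, fix a small $r_0\in(0,1)$ and put $\mathcal U=\{\operatorname{dist}(\cdot,W)<r_0\}$. Using a cutoff, choose a potential $V_W$ that equals $\frac12\operatorname{dist}(\cdot,W)^2$ on $\mathcal U$ and is at least $c(1+|y|^2)$ outside $\mathcal U$.

**Lemma 1.** Let $f$ be transversal to $W$. Then $A=\{f\ge0\}\cap W$ is a compact Euclidean neighbourhood retract, so its Betti numbers are finite. They are unchanged by small $C^1(\overline{\mathcal U})$ perturbations of $f$. If $f(y)=o(|y|^2)$ at infinity, they equal the Betti numbers of $\{f\ge V_W/\varepsilon\}$ for all small $\varepsilon$.

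*Proof.* Let $S=W\cap\{f=0\}$, and let $L$ be a Lipschitz constant of $f$ on a ball containing $\mathcal U$. At each $x\in S$, separate $\nabla f(x)$ from the closed convex cone $\operatorname{Nor}(W,x)$. Since $\operatorname{nor}W$ is closed, a partition of unity then gives a continuous vector field $X$ with
$$\langle\nabla f(x),X(x)\rangle>2,\qquad L\langle v,X(x)\rangle<1$$
for all $x\in S$ and all unit normals $v$ at $x$.

The gradient of $\operatorname{dist}(\cdot,W)$ at $y\in\mathcal U\setminus W$ is a unit normal at $\pi y$. By compactness, for $x\in W$ near $S$ and small $h\ge0$,
$$f(x+hX(x))\ge f(x)+2h,\qquad L\operatorname{dist}(x+hX(x),W)\le h.$$
Thus $x\mapsto\pi(x+\max(-f(x),0)X(x))$ retracts a neighbourhood of $A$ in $W$ onto $A$. Composing with $\pi$ proves the first claim.

Transversality is an open condition. We claim that $J(g-V_W/\varepsilon)$ has no zero in $\mathcal U$ when $g$ is close to $f$ and $\varepsilon$ is small. Otherwise there are $g_k\to f$, $\varepsilon_k\to0$ and points $y_k$ with
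$$\nabla g_k(y_k)=(y_k-\pi y_k)/\varepsilon_k,\qquad g_k(y_k)=\varepsilon_k|\nabla g_k(y_k)|^2/2.$$
A limit point of $(y_k)$ then violates transversality.

By the isotopy lemma, the compact sets $\mathcal U\cap\{g\ge V_W/\varepsilon\}$ all have the same Betti numbers. As $\varepsilon\downarrow0$ they decrease to $\{g\ge0\}\cap W$ through homotopy equivalences. The remaining claims follow from the continuity of Čech cohomology. For the last one, note that $\{f\ge V_W/\varepsilon\}\subset\mathcal U$ for small $\varepsilon$. ∎

### A criterion for transversality

For a stationary $C^1$ field $\xi$, put $\omega(t)=t+\sup_{|x|\le t}|\nabla\xi(x)-\nabla\xi(0)|$ and
$$p_K(t,S)=\mathbb P\big(|J\xi(0)|\le K,\ |\xi(0)|\le Kt\omega(t),\ \operatorname{dist}(\nabla\xi(0),S)\le K\omega(t)\big).$$

**Lemma 2.** Suppose that for each $K$, as $t\to0$,
$$p_K(t,\{0\})=o(t^d),\qquad \sup_vp_K(t,\mathbb R_+v)=o(t^{d-1}).$$
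Then $\xi$ is a.s. transversal to any given window $W$.

*Proof.* It suffices to work on the event that $|J\xi|\le L$ on $W$, for fixed $L$. Cover $W$ by $O(t^{-d})$ balls of radius $t$ with centres $x_i\in W$. Cover $\operatorname{nor}W$ by $O(t^{1-d})$ such balls with centres $(x_i,v_i)\in\operatorname{nor}W$. Let $\omega_i$ be $\omega(t)$ recentred at $x_i$.

A singular zero within distance $t$ of $x_i$ forces $|\nabla\xi(x_i)|\le\omega_i$ and $|\xi(x_i)|\le2t\omega_i$.

Suppose instead that $J\xi(x)=(0,rv)$, where $r>0$ and $(x,v)\in\operatorname{nor}W$ is within distance $t$ of $(x_i,v_i)$. Then $|\nabla\xi(x_i)-rv_i|\le\omega_i+Lt$. By (4), also $|\xi(x_i)|\le CLt^2+2t\omega_i$.

Since $t\le\omega_i$, stationarity and a union bound finish the proof as $t\to0$. ∎

## 3. The change of topology between two smooth fields

Call a pair $(f_0,f_1)$ of smooth random fields *admissible* if $f_i=m_i+\eta_i$, where:

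- $(m_0,m_1)$ and $(\eta_0,\eta_1)$ are independent stationary pairs with smooth paths;
- each $\|m_i\|_{C^2(B_1)}$ has all moments;
- $(\eta_0,\eta_1)$ is centred Gaussian, and $J\eta_t(0)$ is nondegenerate for all $t\in[0,1]$.

A subscript $t$ denotes linear interpolation. Put
$$D=f_1(0)-f_0(0),\qquad H=-\nabla^2f_t(0).$$
Let $q_t$ be the density of $J\eta_t(0)$. For a continuous function $Y$ of $(D,H)$ with polynomial growth, define
$$\rho_t[Y](z)=\mathbb E\Big[\mathbb E\big(Y\mid m_0,m_1,\ Jf_t(0)=z\big)\,q_t(z-Jm_t(0))\Big],$$
where the inner expectation is given by Gaussian regression. The regression formula and the moment assumption show that $\rho_t[Y](z)$ is continuous in $(t,z)$, and that
$$\rho_t[(1+|D|+|H|)^k](z)\le C_{k,N}(1+|z|)^{-N}\quad\text{for all }k,N.\tag{6}$$

For two sets, write $\Delta b(A,A')=\sum_i|b_i(A)-b_i(A')|$.

**Lemma 3.** Let $(f_0,f_1)$ be admissible and let $V_0,V_1$ be potentials. Put $A_i=\{f_i\ge V_i\}$ and
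$$Y_{t,y}=(D-V_1(y)+V_0(y))\det(\nabla^2V_t(y)+H).$$
Then
$$\mathbb E\,\Delta b(A_0,A_1)\le\int_0^1\!\!\int_{\mathbb R^d}\rho_t[|Y_{t,y}|](JV_t(y))\,dy\,dt,$$
$$\mathbb E[\chi(A_1)-\chi(A_0)]=\int_0^1\!\!\int_{\mathbb R^d}\rho_t[Y_{t,y}](JV_t(y))\,dy\,dt.$$

*Proof.* The integrals converge by (6). By Borel–Cantelli, $|Jf_i(y)|=o(|y|)$ a.s. Hence, with $G_t=f_t-V_t$, the set $\{G\ge0\}$ is compact. By Bulinskaya's lemma, $JG_0$ and $JG_1$ a.s. have no zeros.

Suppose first that the potentials are smooth. Conditionally on $(m_0,m_1)$, the map $\Theta(t,y)=(G_t(y),-\nabla G_t(y))$ is Gaussian with nondegenerate values. So a.s. it has finitely many zeros, all nondegenerate. At a zero,
$$\det\Theta'=\partial_tG\cdot\det(-\nabla^2G).$$

If $\partial_tG>0$ there, then locally $\{G_t\ge0\}=\{T\le t\}$, where $T$ has a nondegenerate critical point with Hessian $-\nabla^2G/\partial_tG$. By Morse theory, one cell is attached as $t$ passes this point. If $\partial_tG<0$, the same happens with time reversed.

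In both cases $\chi$ changes by $\operatorname{sgn}\det\Theta'$, and one Betti number changes by one. Elsewhere the topology does not change. Apply the Kac–Rice formula, average over $(m_0,m_1)$, and use stationarity. This proves the smooth case.

For general potentials, take mollifications $V_i^l$ by an even kernel. Then $JV_i^l\to JV_i$ uniformly on $\mathbb R^d$, and the Hessians converge boundedly almost everywhere. By (6), the right-hand sides converge.

Put $A_i^l=\{f_i\ge V_i^l\}$. By the isotopy lemma, a.s. $\Delta b(A_i^l,A_i)=0$ for all large $l$. The smooth case, applied to the pair $(f_i,f_i)$, gives
$$\mathbb E\,\Delta b(A_i^l,A_i^{l'})\le C\|V_i^l-V_i^{l'}\|_\infty.$$
Fatou's lemma in $l'$ now yields $\mathbb E\,\Delta b(A_i^l,A_i)\to0$. So the left-hand sides converge too. ∎

Define the *cost* of an admissible pair by
$$c(f_0,f_1)=\int_0^1\Big(\rho_t[|D||H|^d](0,0)+\sup_{|v|=1}\int_0^\infty\rho_t[|D|(r+|H|)^{d-1}](0,rv)\,dr\Big)dt.$$
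For $j<d$ and $E\in G(v^\perp,j)$, put
$$Q_j(v,E)=\int_0^1\!\!\int_0^\infty r^{d-1-j}\rho_t[D\,H[E]](0,rv)\,dr\,dt,\qquad Q_d=\int_0^1\rho_t[D\det H](0,0)\,dt.\tag{7}$$
These are continuous and bounded in absolute value by the cost. Finally, set
$$\mathcal I(Q,W)=Q_d\,\mathcal L^d(W)+\sum_{j=0}^{d-1}\int_{\operatorname{nor}W}\sum_{|I|=d-1-j}K_I\,Q_j(v,E_{I^c})\,d\mathcal H^{d-1}.$$

**Lemma 4.** For an admissible pair and $A_i=\{f_i\ge0\}\cap W$,
$$\mathbb E\,\Delta b(A_0,A_1)\le c(f_0,f_1)\|W\|,\qquad\mathbb E[\chi(A_1)-\chi(A_0)]=\mathcal I(Q,W).$$

*Proof.* Apply Bulinskaya's lemma to $Jf_i$, and to $(x,v,r)\mapsto Jf_i(x)-(0,rv)$ on $\operatorname{nor}W\times\mathbb R$. It shows that both fields are a.s. transversal to $W$.

Use Lemma 3 with $V_0=V_1=V:=V_W/\varepsilon$, and split the $y$-integral into three parts.

Outside $\mathcal U$, we have $V\ge c(1+|y|^2)/\varepsilon$ and $|\nabla^2V|\le C/\varepsilon$. By (6), this part is $O(\varepsilon^N)$ for every $N$.

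On $W$, we have $JV=0$, and $\nabla^2V=0$ almost everywhere. This part gives the volume terms.

On $\mathcal U\setminus W$, substitute $y=x+\varepsilon rv$, with $(x,v)\in\operatorname{nor}W$ and $0<r<r_0/\varepsilon$. Then $JV(y)=(\varepsilon r^2/2,rv)$. Put $k_i=\cos\theta_i+\varepsilon r\sin\theta_i>0$. The substitution has Jacobian $\varepsilon\prod k_i$. In the basis $(e_1,\dots,e_{d-1},v)$,
$$\nabla^2V=\operatorname{diag}(r\sin\theta_i/k_i,\ 1/\varepsilon).$$
Therefore $\det(\nabla^2V+H)\,dy=P_\varepsilon\,dr\,d\mathcal H^{d-1}$, where
$$P_\varepsilon=\det\big(\operatorname{diag}(r\sin\theta_i,1)+H\operatorname{diag}(k_i,\varepsilon)\big).$$
Expanding the determinant at $\varepsilon=0$ and using Hadamard's inequality, we get
$$P_0=\sum_Ir^{|I|}K_IH[E_{I^c}],\qquad |P_0|\le(r+|H|)^{d-1},\qquad|P_\varepsilon|\le C(1+r+|H|)^d.$$
By (6) and dominated convergence, the signed integral of Lemma 3 tends to $\mathcal I(Q,W)$ as $\varepsilon\to0$. The unsigned integral has a limit of at most $c(f_0,f_1)\|W\|$.

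It remains to pass to the limit on the left. Put $A_i^\varepsilon=\{f_i\ge V_W/\varepsilon\}$. Apply Lemma 3 to $(f_i,f_i)$ with the potentials $V_W/\varepsilon$ and $2V_W/\varepsilon$. Now $D=0$ and $V_t=V_W/\varepsilon'$, where $\varepsilon'=\varepsilon/(1+t)$. Also $0\le V_1-V_0\le V_t$. This last quantity vanishes on $W$ and equals $\varepsilon'r^2/2$ on $\mathcal U\setminus W$. The computation above therefore gives
$$\mathbb E\,\Delta b(A_i^\varepsilon,A_i^{\varepsilon/2})\le C\varepsilon.$$
Summing dyadically and using Lemma 1, we obtain $\mathbb E\,\Delta b(A_i^\varepsilon,A_i)\le2C\varepsilon$. ∎

**Proposition 5.** Let $\xi$ be a.s. transversal to $W$, and let $\xi_n\to\xi$ a.s. in $C^1_{\rm loc}$. Suppose that the pairs $(\xi_n,\xi_{n+1})$, $n\ge0$, are admissible and have summable costs. Put $\xi_n=\xi_0+n$ for $n<0$. Let $Q$ be the sum over $n\in\mathbb Z$ of the quantities (7) for $(\xi_n,\xi_{n+1})$.

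Then this sum converges uniformly, and $A=\{\xi\ge0\}\cap W$ satisfies
$$\mathbb E\,b(A)\le\|W\|\sum_{n\in\mathbb Z}c(\xi_n,\xi_{n+1})<\infty,$$
$$\mathbb E\chi(A)=\mathcal I(Q,W)=\lim_{n\to\infty}\mathbb E\chi(\{\xi_n\ge0\}\cap W).$$

*Proof.* For $n<0$, the cost involves the weighted densities of $J\xi_0(0)$ at the level $|n|-t$. By (6), these costs are summable.

Almost surely, $\{\xi_n\ge0\}\cap W$ is empty for all sufficiently negative $n$. By Lemma 1, it has the Betti numbers of $A$ for all sufficiently large $n$. By Lemma 4, the telescoping series for each Betti number converges absolutely in $L^1$. Taking expectations term by term gives the result. ∎

## 4. Proof of Theorem A

We use the following observation twice. If $\epsilon>0$ is small, $\tau<1$ and $t=\tau^{1-\epsilon/\beta}$, then
$$\tau^{1+\beta-\epsilon}\le t^{1+\beta},\qquad\tau^{\beta-\epsilon}=t^\beta.\tag{8}$$

**Transversality.** We have $\omega(\tau)\le(1+M)\tau^\beta$. Also $\mathbb P(K(1+M)>\tau^{-\epsilon})=O(\tau^N)$ for every $N$. For small $\epsilon$, (8), (H1) and (H2) therefore give the hypotheses of Lemma 2.

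**Smoothing.** Let $\phi$ be an even mollifier supported in $B_1$. Let $\zeta_n$ be independent copies, independent of $\xi$, of the stationary field
$$\sum_{i=1}^d(X_i\cos x_i+X_i'\sin x_i),$$
whose coefficients are independent standard normals. With $\tau=2^{-n}$, put
$$\xi_n=\xi*\phi_\tau+\tau^{1+\beta}\zeta_n(\cdot/\tau).$$
Then $\xi_n\to\xi$ a.s. in $C^1_{\rm loc}$. Consecutive pairs are admissible, with the convolutions as their $m$-parts.

**Costs.** Fix the pair $(\xi_n,\xi_{n+1})$, and write $\|(a,p)\|_\tau=\tau^{-1-\beta}|a|+\tau^{-\beta}|p|$. Taylor's formula gives
$$\|Jm_t(0)-J\xi(0)\|_\tau\le CM,\qquad|\nabla^2m_t(0)|\le CM\tau^{\beta-1}.$$

Put $u=\|z-Jm_t(0)\|_\tau$. By scaling,
$$q_t(z-Jm_t(0))\le C\tau^{-1-\beta-d\beta}e^{-cu^2}.$$
Given $\xi$ and $Jf_t(0)=z$, the variables $\tau^{-1-\beta}D$ and $\tau^{1-\beta}H$ have $L^k$ norms at most $C_k(1+M+u)$.

Let $w(z)=\|z-J\xi(0)\|_\tau$. Since $1+w(z)\le C(1+M)(1+u)$, we obtain, for $0\le j\le d$ and every $N$,
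$$\rho_t[|D||H|^j](z)\le C_N\,\tau^{-d\beta-j(1-\beta)}\,\mathbb E\big[(1+M)^{N+d+1}(1+w(z))^{-N}\big].\tag{9}$$
The constants do not depend on $n$.

For $j=d$ and $z=0$, the prefactor in (9) is $\tau^{-d}$.

For the second part of the cost, put $w_v=\min_{r\ge0}w(0,rv)$ and use
$$r\le M+w(0,rv),\qquad\int_0^\infty(1+w(0,rv))^{-2}dr\le2\tau^\beta.$$
By (9), the integral along the ray $\mathbb R_+v$ is at most
$$C_N\,\tau^{1-d}\,\mathbb E\big[(1+M)^{N+2d}(1+w_v)^{d+1-N}\big].$$

By (8), (H1) and (H2),
$$\mathbb P(w(0)\le\tau^{-\epsilon})\le C\tau^{(d+\delta)(1-\epsilon/\beta)},\qquad\mathbb P(w_v\le\tau^{-\epsilon})\le C\tau^{(d-1+\delta)(1-\epsilon/\beta)}.$$
Choose $\epsilon$ small. On these events, apply Hölder's inequality with an exponent close to $1$ on the indicator. On their complements, take $N$ large. This gives
$$c(\xi_n,\xi_{n+1})\le C\,2^{-n\delta/2}.$$
Proposition 5 now yields the bound on the Betti numbers, and $\mathbb E\chi(Z\cap W)=\mathcal I(Q,W)$ with $Q$ continuous and independent of $W$.

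**Passage to flag measures.** Fix $1\le j\le d-1$ and put $k=d-1-j$. Let $\mathcal E_v$ be the finite-dimensional span of the functions $\langle\cdot,U\rangle^2$ on $G(v^\perp,k)$. The operator
$$T_vg(E)=\int g(U)\langle U,E\rangle^2\,dU$$
maps $\mathcal E_v$ to itself. It is injective there, because $T_vg=0$ means $g\perp\mathcal E_v$. So it is invertible on $\mathcal E_v$.

Diagonalising $H$ on $v^\perp$ and applying Cauchy–Binet shows that $E\mapsto H[v^\perp\cap E^\perp]$ lies in $\mathcal E_v$. Hence so does $\tilde Q_j(v,E)=Q_j(v,v^\perp\cap E^\perp)$. Define
$$g_j(v,\cdot)=|S^k|\binom{d-1}{j}^{-1}T_v^{-1}\tilde Q_j(v,\cdot).$$
The operators $T_v$ are equivariant under rotations, so $g_j$ is continuous. By (5), the $j$th term of $\mathcal I(Q,W)$ equals $\int g_j\,d\Omega_j(W,\cdot)$.

By the degree of the Gauss map, the term $j=0$ equals $\chi(W)\int_{S^{d-1}}Q_0$. Taking $W=\{0\}$ identifies this integral as $\mathbb P(0\in Z)$. This proves (1), with $\bar\chi=Q_d$.

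**Case (a).** The probability in (H1) is $O(t^{1+(d+1)\beta})$. The probability in (H2) is at most $Ct^{1+d\beta-\epsilon}+\mathbb P(M>t^{-\epsilon})$. These bounds suffice, since $1+(d+1)\beta>d$ and hence $1+d\beta>d-1$.

**Case (b).** We construct a defining field. Decrease $r$ so that all the local graphs have slope at most $1/10$. Let $\mathrm{sd}$ be the signed distance to $\partial Z$, positive inside $Z$. For $y\in\partial Z$ and $|x-y|\le r/2$, let $f_y(x)$ be the signed vertical distance from $x$ to the graph at $y$. It has the sign of $\mathrm{sd}(x)$, and $|f_y(x)|\ge|\mathrm{sd}(x)|$.

Take a smooth $\psi\ge0$ supported in $B_{r/2}$ and equal to $1$ on $B_{2r/5}$. Put
$$\xi(x)=\int_{\partial Z}\psi(x-y)f_y(x)\,\mathcal H^{d-1}(dy)+\phi_{r/20}*\big(\operatorname{sgn}(\mathrm{sd})\mathbf 1_{|\mathrm{sd}|>r/10}\big)(x).$$
This field is stationary, and its $C^{1,\beta}$ norm has a deterministic bound. Each term has the sign of $\mathrm{sd}$ or vanishes. The first has modulus at least $c|\mathrm{sd}|$ where $|\mathrm{sd}|\le r/5$, and the second has modulus $1$ elsewhere. Thus
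$$Z=\{\xi\ge0\},\qquad|\xi|\ge c\min(1,|\mathrm{sd}|),\qquad|\nabla\xi|\ge c\ \text{ on }\partial Z.$$

For small $t$, the event in (H1) is therefore empty. On the event in (H2), $\partial Z$ meets $B_h$, where $h=Ct^{1+\beta}$. Then $\partial Z\cap B_{2h}$ has area at least $ch^{d-1}$, and all its normals satisfy $|\mathbf n+v|\le Ct^\beta$. By Markov's inequality and stationarity, this has probability at most
$$Ch^{1-d}h^dt^{\beta\gamma}\le Ct^{1+\beta(1+\gamma)}.$$
The exponent exceeds $d-1$, so (H2) holds. ∎

## 5. Proof of Theorem B

Condition (S) is invariant under invertible linear maps, since each transformed shell meets boundedly many shells. Such maps also preserve positive reach. Moreover, (S) implies $\sum4^na_n^2<\infty$, because $s>1$. So we may assume $\sigma=1$ and $\Lambda=I$.

Write $\xi=\sum_{n\ge0}\Delta_n$, where the $\Delta_n$ are independent smooth Gaussian fields whose spectral measures are the restrictions of $\mu$ to the shells. Then
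$$\Big\|\sup_{B_r}|\nabla^k\Delta_n|\Big\|_{L^q}\le C_{k,q}\,2^{kn}a_n\sqrt{\log(2+2^nr)}.\tag{10}$$
On a ball of radius $2^{-n}$ this follows from the Sobolev inequality. Gaussian concentration and a union bound give the general case. By (10), the series converges a.s. in $C^1_{\rm loc}$.

Put $\hat a_n=2^{sn}a_n$, so that $\hat a\in\ell^{d+1}$.

**Transversality.** Let $\bar\omega(t)=\|\omega(t)\|_{L^{d+1}}$. By (10),
$$\bar\omega(t)\le t+Ct^{s-1}\sum_n\hat a_n\,(2^nt)^{1-s}\min(2^nt,1)\sqrt{\log(2+2^nt)}=o(t^{s-1}),$$
since $1<s<2$ and $\hat a_n\to0$.

The vector $N=J\xi(0)$ is standard normal. Write $\xi=\xi^\circ+\sum_kN_k\,\mathbb E[N_k\xi]$, with $\xi^\circ$ independent of $N$. The oscillation $\omega(t)-t$ is a seminorm of $\xi$, and its value at $\mathbb E[N_k\xi]$ is at most $\bar\omega(t)$. Hence, on $\{|N|\le K+|\alpha|\}$, we have $\omega(t)\le\omega'$ for a variable $\omega'$ that is independent of $N$ and satisfies $\|\omega'\|_{L^{d+1}}\le C\bar\omega(t)$.

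Conditioning on $\omega'$, we obtain for the field $\xi-\alpha$
$$p_K(t,\{0\})\le Ct\,\bar\omega(t)^{d+1}=o(t^d),\qquad p_K(t,\mathbb R_+v)\le Ct\,\bar\omega(t)^d=o(t^{d-1}),$$
because $(s-1)(d+1)=d-1$. So Lemma 2 applies.

**Costs.** Take $\xi_n=\sum_{i\le n}\Delta_i-\alpha$, starting from an index $n_0$ at which $J\xi_{n_0}(0)$ is nondegenerate. Consecutive pairs are admissible. The covariance matrices of the interpolated jets lie between those of $J\xi_{n_0}(0)$ and $J\xi(0)$.

Put $h_n=\sum_{i\le n}4^ia_i$. For the pair $(\xi_{n-1},\xi_n)$ we have $\|D\|_{L^2}=a_n$ and $\|H\|_{L^2}\le h_n$. Gaussian regression gives
$$\rho_t[|D||H|^j](0,p)\le Ca_nh_n^je^{-c|p|^2}.$$
Since $h_n\ge h_{n_0}>0$, the cost is at most $Ca_nh_n^d$. Using $(2-s)d=s$, and then the inequalities of Hölder and Young,
$$\sum_na_nh_n^d=\sum_n\hat a_n\Big(\sum_{i\le n}2^{-(2-s)(n-i)}\hat a_i\Big)^d\le C\sum_n\hat a_n^{d+1}<\infty.$$
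Proposition 5 gives $\mathbb E\,b(Z_\alpha\cap W)<\infty$ and
$$\mathbb E\chi(Z_\alpha\cap W)=\lim_n\mathbb E\chi(\{\xi_n\ge0\}\cap W).$$

**Evaluation.** Let $\sigma_n^2$ be the variance of $\xi_n(0)$. Let $\Lambda_n$ and $p_n$ be the covariance matrix and density of $\nabla\xi_n(0)$, and put $H=-\nabla^2\xi_n(0)$. The gradient is independent of $(\xi_n(0),H)$. By the classical identity of [AT, §§11.6–11.7] (see also [Ra, Lemma 12]),
$$\mathbb E\big(H[E]\mid\xi_n(0)+\alpha=a\big)=\sigma_n^{-j}\Lambda_n[E]\,\mathrm{He}_j(a/\sigma_n),\qquad j=\dim E.$$

Apply Proposition 5 to the constant sequence equal to $\xi_n$. Only the negative indices contribute, and for them $D=1$. Thus $\mathbb E\chi(\{\xi_n\ge0\}\cap W)=\mathcal I(Q,W)$, where
$$Q_j(v,E)=\sigma_n^{-j}\Lambda_n[E]\int_{\alpha/\sigma_n}^\infty\mathrm{He}_j(a)\varphi(a)\,da\,\int_0^\infty r^{d-1-j}p_n(rv)\,dr.$$
For $j=d$, take $E=\mathbb R^d$ and replace the last integral by $p_n(0)$.

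As $n\to\infty$, we have $\sigma_n\to1$, $\Lambda_n\to I$ and $p_n(0)\to(2\pi)^{-d/2}$. The last integral tends uniformly to $(2\pi)^{-j/2}/|S^{d-1-j}|$. The formula for $C_j(W)$ in §2 now gives (2). ∎

## 6. Proof of Theorem C

We keep the decomposition $\xi=\sum\Delta_n$ and the index $n_0$. Since the paths are $C^1$, we have $\sum4^na_n^2<\infty$. In particular $a_n=o(2^{-n})$.

Fix $s'\in(s,2)$ and $A\ge1$, and put $w(m)=2^{\min(m/2,\,s'm)}$ for $m\in\mathbb Z$. Call $n$ *good* if $a_n>0$ and
$$a_iw(i-n)\le Aa_n\quad\text{for all }i\ge0.$$

**Lemma 6.** Let $n$ be good and sufficiently large, and put $r=2^{-n}$. Then the event
$$\mathcal G_n=\{\xi>\alpha\text{ on }B_{r/5},\ \ \xi<\alpha\text{ on }\partial B_r\}$$
has probability at least $ca_n^{d+1}r^{-d}$.

*Proof.* Goodness gives $a_n\ge c2^{-s'n}$, so $r^2=o(a_n)$.

Put $\zeta=\sum_{i\le n_0}\Delta_i$ and $N=(N_0,N')=J\zeta(0)$. Let $L_N(x)=\mathbb E[\zeta(x)\mid N]$. This function is smooth in $x$ and linear in $N$, and $JL_N(0)=N$.

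Put $X=\Delta_n(0)/a_n$ and
$$h(x)=\mathbb E[X\Delta_n(x)]=a_n^{-1}\int_{2^{n-1}<|\lambda|\le2^n}\cos\langle\lambda,x\rangle\,\mu(d\lambda).$$
For $|u|\le1$ we have $u^2/3\le1-\cos u\le u^2/2$. With $\kappa=1/(12d)$, isotropy therefore gives
$$h\ge(1-\kappa/4)a_n\ \text{ on }B_{r/5},\qquad h\le(1-\kappa)a_n\ \text{ on }\partial B_r.\tag{11}$$

The three objects $N$, $X$ and $Y=\xi-L_N-Xh$ are independent. Let $\ell$ be the first-order Taylor polynomial at $0$ of $\sum_{n_0<i<n}\Delta_i$. Its coefficients are bounded in $L^2$ uniformly in $n$, and $(Y,\ell)$ is independent of $(N,X)$. By (10) and goodness,
$$\mathbb E\sup_{B_r}|Y-\ell|\le Cr^2+C\sum_{i<n}4^{i-n}a_i+C\sum_{i\ge n}a_i\sqrt{1+i-n}\le Ca_n.$$
So for a constant $K_0$, with probability at least $3/4$,
$$|J\ell(0)|\le K_0,\qquad\sup_{B_r}|Y-\ell|\le K_0a_n.\tag{12}$$

Fix $K>4(K_0+3)/\kappa$. Require in addition that $K\le X\le K+1$ and
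$$|N_0+\ell(0)-\alpha+X(1-\kappa/2)a_n|\le a_n,\qquad|N'+\nabla\ell|\le a_n/r.\tag{13}$$
These conditions confine $N$ to a set of volume $ca_n^{d+1}r^{-d}$ inside a fixed bounded set, on which its density is bounded below. Hence all the requirements hold together with probability at least $ca_n^{d+1}r^{-d}$.

The Taylor remainder of $L_N$ on $B_r$ is then $O(r^2)$, which is at most $a_n$ for large $n$. Therefore
$$\big|\xi-\alpha-X\big(h-(1-\kappa/2)a_n\big)\big|\le(K_0+3)a_n\quad\text{on }B_r.\tag{14}$$
By (11) and the choice of $K$, the event $\mathcal G_n$ occurs. ∎

**Proof of part 1.** Take $A=1$. For each $k$, let $n=n(k)$ maximise $a_nw(n-k)$. The maximum exists because $a_n=o(2^{-n})$. Since $w(i-n)w(n-k)\le w(i-k)$, the index $n$ is good. Moreover,
$$2^{sk}a_k\le2^{sn}a_n\cdot2^{-s(n-k)}w(n-k).$$
As $1/2<s<s'$, the series $\sum_{m\in\mathbb Z}(2^{-sm}w(m))^{d+1}$ converges. So if (S) fails, then
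$$\sum_{n\text{ good}}2^{2dn}a_n^{d+1}=\infty.$$

For each large good $n$, place $cr^{-d}$ disjoint balls of radius $r=2^{-n}$ in $W$. When the translate of $\mathcal G_n$ occurs in one of them, that ball contains a component of $Z_\alpha$ with diameter between $2r/5$ and $2r$. Each component is counted in this way for at most three values of $n$. By Lemma 6, the expected number of components is at least a positive multiple of a tail of the divergent series. ∎

**Proof of part 2.** Here $a_n\asymp2^{-\nu n}$, so every $n$ is good for a suitable $A$. Put $q=\nu(d+1)-d$. Then $0<q<d$.

Since $\nu>1$, we have $\mathbb E|\nabla(Y-\ell)(0)|\le Cr^{\nu-1}$. After enlarging $K_0$, we may add the condition $|\nabla(Y-\ell)(0)|\le K_0r^{\nu-1}$ to (12). By (13), (14) and $\nabla h(0)=0$, the event
$$\mathcal G_n'=\mathcal G_n\cap\{|\xi(0)-\alpha|\le Cr^\nu,\ |\nabla\xi(0)|\le Cr^{\nu-1}\}$$
then has probability at least $cr^q$.

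We bound the joint density of two jets by the local nondeterminism argument of Pitt [Pi]. Let $0<u=|x-y|\le1$, and let $(c_0,c')\in\mathbb R\times\mathbb R^d$ be a unit vector. Consider a functional
$$Tf=c_0f(y)+u\langle c',\nabla f(y)\rangle+(\text{any linear function of }Jf(x)).$$
Let $\psi$ be the affine function $c_0+\langle c',\cdot\rangle$ times a fixed smooth cutoff, supported in $B_{1/2}$ and equal to $1$ near $0$. Put $\psi_u=\psi((\cdot-y)/u)$, so that $T\psi_u=1$. Fourier inversion and Cauchy–Schwarz give
$$1\le C\operatorname{Var}(T\xi)\int|\hat\psi_u(\lambda)|^2(1+|\lambda|^2)^{\nu+d/2}d\lambda\le Cu^{-2\nu}\operatorname{Var}(T\xi).$$
So the conditional covariance of $(\xi(y),u\nabla\xi(y))$ given $J\xi(x)$ is at least $cu^{2\nu}I$. Hence $(J\xi(x),J\xi(y))$ has a density bounded by $Cu^{-q}$.

Take a grid of mesh $3r$ in a small fixed ball in the interior of $W$. Let $S_n$ count the grid points at which the translate of $\mathcal G_n'$ occurs. Then $\mathbb ES_n\ge cr^{q-d}\to\infty$. Since $q<d$,
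$$\mathbb ES_n^2\le\mathbb ES_n+Cr^{2q}\sum_{x\ne y}|x-y|^{-q}\le\mathbb ES_n+Cr^{2q-2d}\le C(\mathbb ES_n)^2.$$
By the Paley–Zygmund inequality, $\mathbb P(S_n\ge\frac12\mathbb ES_n)\ge c>0$ for all large $n$. The number of components of $Z_\alpha\cap W$ is at least $S_n$ for each such $n$. It is therefore infinite with probability at least $c$. ∎

## 7. Proof of Theorem D

Fix $R>0$. Let $m(t)$ be the $\mathcal H^{d-1}\otimes\mathcal H^{d-1}$ measure of
$$\{((x,u),(y,v))\in\operatorname{nor}Z\times\operatorname{nor}W:\ |x|\le R+1,\ |u+v|\le t\}.$$
By (3), stationarity and Fatou's lemma, $\liminf_{t\to0}t^{3-d}m(t)=0$ a.s. Fix such a realisation. The facts of §2 hold for $Z$ locally, with constants depending on the realisation.

Let $P$ be the set of pairs with $|x|\le R$ and $u=-v$. Choose a maximal $t$-separated subset of $P$ in the maximum metric of the product. The open product balls of radius $t/2$ about its points are disjoint. Each lies in the set defining $m(t)$ and has measure at least $ct^{2d-2}$. So the subset has at most $Ct^{2-2d}m(t)$ points, and the $t$-balls about them cover $P$.

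Consider one such ball. The two normals at its centre are opposite. By (4), the difference $x-y$ therefore varies on the ball by $O(t^2)$ along the common normal line, and by $O(t)$ in the other directions. So its values lie in a set of volume $O(t^{d+1})$. Hence
$$\mathcal L^d\{x-y:((x,u),(y,v))\in P\}\le C\liminf_{t\to0}t^{3-d}m(t)=0.$$
Letting $R\to\infty$, we see that a.s. $Z$ touches $W+z$ only for a null set of $z$. Fubini's theorem and stationarity give the first assertion.

If $\Sigma_Z$ has a bounded density, the expression in (3) is $O(t^2)$. If $d\ge4$, then $\sin\angle(u,v)\le|u+v|$ shows that it is at most the integral of $\sin^{3-d}\angle(u,v)$ over $\{|u+v|\le t\}$. This tends to $0$ when the full integral is finite.

Finally, $|K_I|\le1$, so $\Sigma_Z$ and $\Sigma_W$ dominate the variations of the curvature and area measures up to constants. In both cases the remaining hypotheses of [Ra, Theorem 1] therefore hold as well. ∎
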